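\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fb}{{\mathbf F}}
\newcommand{\Tb}{{\mathbf T}}
\newcommand{\tb}{{\mathbf t}}
\newcommand{\PF}{\mathfrak P}
\newcommand{\KF}{\mathfrak K}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Dc}{{\mathscr D}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the finite rank theorem]{A short proof of the finite rank theorem for Toeplitz operators with distributional symbols in the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

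\begin{abstract}
We consider Toeplitz operators in the Fock space whose symbol, multiplied by the Gaussian weight, is a distribution with Gaussian decay. G.~Rozenblum and N.~Shirokov showed that if such an operator has rank $N$, then the symbol is supported at no more than $N$ points. We derive this theorem from Liouville's theorem and Cramer's rule, by producing a nonzero analytic polynomial whose product with the symbol is zero. The proof uses neither the $\dbar$-equation nor any earlier finite rank theorem, and it works in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Most of what is known about Toeplitz operators of finite rank in Bergman type spaces has grown out of the following theorem of D.~Luecking \cite{Lue}.

\begin{theorem}
Let $\mu$ be a complex Borel measure with compact support in $\C$. If the matrix of moments $\int z^k\bar z^m\,d\mu$, $k,m\ge0$, has finite rank, then $\mu$ is a finite combination of point masses.
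\end{theorem}

It was extended to several variables in \cite{Choe}, \cite{RS1}, and to compactly supported distributions in \cite{AR}. In the Fock space it is natural to replace compactness of the support by a condition at infinity. This was done for very rapidly decaying measures in \cite{Roz}, and for functions decaying faster than every exponential by A.~Borichev and G.~Rozenblum \cite{BR}.

Distributions with Gaussian decay are the subject of the main theorem of G.~Rozenblum and N.~Shirokov \cite[Section 6.3]{RS}, which is Theorem \ref{main} below. Their proof, the only one known to us, follows the scheme of \cite{AR}. The symbol is smoothed by solving a $\dbar$-equation several times, until it becomes a function to which the theorem of \cite{BR} applies. This requires estimates for $\dbar$ with growing weights, their extension to distributions, H\"ormander's $L^2$ theorem, local regularity theory, and a scaling that makes up for the loss of decay at each step.

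\subsection{}
The purpose of this paper is to prove the same theorem directly. We start from the idea of \cite{BR}. On a pair of reproducing kernels at opposite points, the Toeplitz form is a Fourier transform. (According to \cite{BR}, this approach has its roots in an early attempt by Luecking and in the rank one proof of C.~Berger and L.~Coburn, based on an idea of R.~Rochberg; see also \cite{BL}.) If the symbol is a function, the Fourier transform tends to zero. Borichev and Rozenblum deduce that a product of two Wronskians tends to zero, and therefore vanishes by Liouville's theorem. If the symbol is a distribution, the Fourier transform may grow, and for this reason the method was set aside in \cite[Section 4]{RS}.

Our observation is that decay is not needed. In place of one Wronskian we consider a family of determinants, indexed by arbitrary systems of $N$ polynomials. Liouville's theorem now shows that each product is a polynomial, of degree bounded \emph{independently of the system}. So the whole family lies in a finite-dimensional space. By Cramer's rule, a linear dependence in it gives a polynomial $p\ne0$ whose product with the symbol is zero, and the support is then contained in the zero set of $p$.

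\subsection{}
In Section 2 we describe the symbols and evaluate the Toeplitz form on exponentials. The determinants are estimated in Section 3, and Section 4 contains the construction of $p$ and the main theorem. Apart from linear algebra and elementary function theory, we use only the Fourier inversion formula and the description of distributions supported at a point.

\section{Symbols with Gaussian decay. Toeplitz forms}

\subsection{The class of symbols}
The setting is that of \cite{RS}. Let $\lambda$ be the Lebesgue measure on $\C=\R^2$ and $\omega(z)=\pi^{-1}e^{-|z|^2}$. The Fock space $\Bc$ consists of the entire functions in $L^2(\omega\,d\lambda)$. Its reproducing kernels are the exponentials
\[
e_a(z)=e^{az},\qquad a\in\C .
\]
By a polynomial we always mean an analytic one.

For $q>0$ and an integer $l\ge0$, let $\Lambda_{q,l}$ be the Banach space of functions $\psi\in C^l(\C)$ with $D^\alpha\psi(z)=o(e^{q|z|^2})$ at infinity for $|\alpha|\le l$, normed by
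\[
\|\psi\|_{q,l}=\max_{|\alpha|\le l}\,\sup_{z\in\C}\,e^{-q|z|^2}|D^\alpha\psi(z)| .
\]
Since $C_0^\infty(\C)$ is dense in $\Lambda_{q,l}$, the dual $\Lambda_{q,l}'$ is a space of distributions. The admissible symbols are the distributions $F$ such that $\Fb=\omega F$ belongs to $\Dc_q'=\bigcup_l\Lambda_{q,l}'$ for some $q>0$. From now on we fix $q,l$ and $\Fb\in\Lambda'_{q,l}$. The Toeplitz operator $\Tb(F)$, possibly unbounded, is given by the sesquilinear form
\[
\tb(u,v)=\langle\Fb,u\bar v\rangle .
\]
We need this form only on products of polynomials and exponentials.

\subsection{The form on exponentials}
The important point in the next lemma is that the exponent in part (ii) does not depend on $u$ and $v$.

\begin{lemma}\label{exp}
Let $u,v$ be polynomials.

{\rm(i)} For all $a,b\in\C$, with absolute convergence,
\[
\tb(e_au,e_bv)=\sum_{k,m\ge0}\frac{a^k\,\bar b^{\,m}}{k!\,m!}\,\tb(z^ku,z^mv).
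\]
In particular, this is an entire function of $a$ and $\bar b$.

{\rm(ii)} $|\tb(e_au,e_{-a}v)|\le C(u,v)(1+|a|)^l$ for all $a\in\C$.

{\rm(iii)} If $\tb(e_au,e_{-a})=0$ for all $a\in\C$, then $u\Fb=0$.
\end{lemma}

\begin{proof}
(i) For any $R\ge1$ we have $|z|^n/n!\le R^{-n}e^{R|z|}$, so the derivatives of $z^k/k!$ of order at most $l$ are bounded by $R^{l-k}e^{R|z|}$. By the Leibniz rule,
\[
\Bigl\|\frac{z^k\bar z^m}{k!\,m!}\,u\bar v\Bigr\|_{q,l}\le C(R,u,v)\,R^{-k-m}.
\]
As $R$ is arbitrary, the expansion of $e_au\,\overline{e_bv}$ in powers of $a,\bar b$ converges absolutely in $\Lambda_{q,l}$, locally uniformly in $a,b$. We apply $\Fb$ term by term.

(ii) The function $\chi_a=e_a\overline{e_{-a}}=e^{2i\im(az)}$ is unimodular, and its derivatives of order $n$ are bounded by $(2|a|)^n$. Hence
\begin{equation}\label{char}
\|\chi_au\bar v\|_{q,l}\le C(u,v)(1+|a|)^l ,
\end{equation}
and it remains to apply $\Fb$.

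(iii) The $\chi_a$ run through all characters of $\R^2$. By Fourier inversion, any $\psi\in C_0^\infty(\C)$ satisfies $u\psi=\int c(a)\chi_au\,d\lambda(a)$ with a Schwartz function $c$. By \eqref{char} this integral converges in $\Lambda_{q,l}$, so
\[
\langle u\Fb,\psi\rangle=\int_\C c(a)\,\tb(e_au,e_{-a})\,d\lambda(a)=0 .\qedhere
\]
\end{proof}

\section{Finite rank forms and determinants}

\subsection{Factorization of the form}
The finite rank property is expressed through the infinite matrix
\[
\PF(F)=\bigl(\tb(z^k,z^m)\bigr)_{k,m\ge0}.
\]
If $\Tb(F)$ is an operator of finite rank, then $\rank\PF(F)\le\rank\Tb(F)$.

Suppose that $\rank\PF(F)=N$, $1\le N<\infty$. Any matrix $(\tb(x_j,y_k))$ with polynomials $x_j,y_k$ then has rank at most $N$. Taking a nonsingular $N\times N$ submatrix of $\PF(F)$ and forming linear combinations of the corresponding monomials, we find systems of polynomials $U=(u_1,\dots,u_N)$ and $V=(v_1,\dots,v_N)$ with
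\[
\tb(u_j,v_k)=\delta_{jk}.
\]
If we adjoin a polynomial $u$ to $U$ and a polynomial $v$ to $V$, the resulting determinant of order $N+1$ vanishes. This means that
\[
\tb(u,v)=\sum_{n=1}^N\tb(u,v_n)\,\tb(u_n,v).
\]
We write this identity for $z^ku$, $z^mv$ and sum by Lemma \ref{exp}(i). Thus, for all polynomials $u,v$ and all $a,b\in\C$,
\begin{equation}\label{factor}
\tb(e_au,e_bv)=\sum_{n=1}^N\tb(e_au,v_n)\,\tb(u_n,e_bv).
\end{equation}

\subsection{Determinants}
For an arbitrary system $X=(x_1,\dots,x_N)$ of polynomials we set
\[
A_X(a)=\det\bigl(\tb(e_ax_j,v_k)\bigr)_{j,k=1}^N,\qquad
B(a)=\overline{\det\bigl(\tb(u_j,e_{-a}v_k)\bigr)_{j,k=1}^N}.
\]
These functions are entire by Lemma \ref{exp}(i), and $A_U(0)=B(0)=1$.

\begin{lemma}\label{degree}
For every $X$, the product $A_XB$ is a polynomial of degree at most $Nl$.
\end{lemma}

\begin{proof}
By \eqref{factor} and the multiplicativity of the determinant,
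\[
A_X(a)\overline{B(a)}=\det\bigl(\tb(e_ax_j,e_{-a}v_k)\bigr)_{j,k=1}^N .
\]
By Lemma \ref{exp}(ii), the right-hand side is $O((1+|a|)^{Nl})$. The entire function $A_XB$ has the same modulus as $A_X\overline{B}$, so Liouville's theorem applies.
\end{proof}

\section{Proof of the finite rank theorem}

\subsection{An annihilating polynomial}

\begin{proposition}\label{annih}
If $\rank\PF(F)=N<\infty$, then $p\Fb=0$ for some polynomial $p\ne0$ of degree at most $N(Nl+1)$.
\end{proposition}

\begin{proof}
If $N=0$, then $\Fb=0$ by parts (i) and (iii) of Lemma \ref{exp}. Let $N\ge1$. For a polynomial $p$, denote by $U_j(p)$ the system $U$ with $u_j$ replaced by $p$. The determinant $A_{U_j(p)}$ is linear in $p$. By Lemma \ref{degree}, the identities
\begin{equation}\label{system}
A_{U_j(p)}B\equiv0,\qquad j=1,\dots,N,
\end{equation}
amount to $N(Nl+1)$ homogeneous linear equations for $p$, whatever its degree. So they have a solution $p\ne0$ of degree at most $N(Nl+1)$.

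For $a$ near $0$ we have $A_U(a)\ne0$ and $B(a)\ne0$. The vectors $(\tb(e_au_j,v_k))_{k=1}^N$, $j=1,\dots,N$, then form a basis of $\C^N$. By Cramer's rule, the coordinates of the vector $(\tb(e_ap,v_k))_{k=1}^N$ in this basis are $A_{U_j(p)}(a)/A_U(a)$, and they are zero by \eqref{system}. Thus the entire functions $a\mapsto\tb(e_ap,v_k)$ vanish near $0$, and hence everywhere. Now \eqref{factor} gives $\tb(e_ap,e_{-a})=0$ for all $a$, and $p\Fb=0$ by Lemma \ref{exp}(iii).
\end{proof}

\subsection{The main theorem}
It remains to count the points of the support. This is done by the usual interpolation argument, cf.\ \cite{AR}.

\begin{theorem}[Rozenblum--Shirokov]\label{main}
Let $\Fb=\omega F\in\Dc_q'$ for some $q>0$, and let the matrix $\PF(F)$ have finite rank $N$. Then there are $N_0\le N$ points $z_j\in\C$ and differential operators $\Lc_j$ such that
\begin{equation}\label{result}
\Fb=\sum_{j=1}^{N_0}\Lc_j\delta_{z_j}.
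\end{equation}
The symbol $F$ has a representation of the same kind, with the same points.
\end{theorem}

\begin{proof}
Choose $l$ with $\Fb\in\Lambda'_{q,l}$. By Proposition \ref{annih}, the support of $\Fb$ lies in the zero set of a nonzero polynomial, so it is a finite set $\{z_1,\dots,z_{N_0}\}$. A distribution of order at most $l$ supported at one point is a linear combination of derivatives, of order at most $l$, of the $\delta$-distribution at that point \cite[Theorem 2.3.4]{Hor}. This gives \eqref{result}, with all terms nonzero and of order at most $l$. Multiplication by $\omega^{-1}$ preserves this form.

Being nonzero, $\Lc_j\delta_{z_j}$ takes a value $c_j\ne0$ on some monomial $z^{n_j}\bar z^{m_j}$. By Hermite interpolation, choose polynomials $h_j$ such that $h_j-\delta_{jk}$ vanishes at $z_k$ together with its derivatives up to order $l$, for all $j,k$. Then
\[
\tb(h_jz^{n_j},h_kz^{m_k})=c_j\delta_{jk},\qquad j,k=1,\dots,N_0 .
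\]
This matrix has rank $N_0$, so $N_0\le N$.
\end{proof}

\begin{remark}
In \cite{RS} it is also assumed that the matrices $\KF(F)$, formed by the values of $\tb$ on sequences of reproducing kernels, have finite rank. We did not use this assumption, but it can replace ours. Indeed, if all these matrices have rank at most $N$, then $\det(\tb(e_{a_j},e_{b_k}))_{j,k=0}^N$ vanishes identically. By Lemma \ref{exp}(i), each minor of $\PF(F)$ of order $N+1$ is a derivative of this determinant in the variables $a_j,\bar b_k$ at the origin, so $\rank\PF(F)\le N$.
\end{remark}

\begin{remark}
The same proof gives more in two directions. First, the weight $e^{-q|z|^2}$ enters only in Lemma \ref{exp}, where any positive continuous weight that is $O(e^{-R|z|})$ for every $R$ serves equally well.

Second, $\C$ can be replaced by $\C^d$. One reads $az$ as $\sum_s a_sz_s$, and the exponents of monomials as multi-indices. Then \eqref{system} consists of $N\binom{Nl+d}{d}$ linear equations, so for each $s$ it has a nonzero solution $p_s$ depending on the $s$-th coordinate only. The support of $\Fb$ lies in the finite set $\{p_1=\dots=p_d=0\}$, and its points are counted as before. For a passage to several variables by means of one-dimensional projections, see \cite[Section 3]{BH}.
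\end{remark}

\end{document}
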